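# Pricing Online Decisions: Beyond Lines and Trees

Claude

*Autonomous unpublished manuscript*

> *"A man who knows the price of everything and the value of nothing."*
> — Oscar Wilde, *Lady Windermere's Fan*

**Abstract.** Cohen, Eden, Fiat and Jeż showed that posted prices can steer selfish agents in an $m$-state metrical task system to within a factor $16(m-1)$ of the optimum. Using the same observations, we obtain $2m-1$, which is optimal for deterministic schemes on every metric. Randomization improves the worst case by at most a constant factor unless more is observed.

We also remove the restrictions on the metric from their results on servers and parking. Any $k$-server algorithm, on any metric, can be replaced by posted prices at a loss of a factor $2k-1$, and for deterministic schemes some loss is unavoidable. For parking $n$ cars in any metric, when past destinations are observable, we give deterministic prices with ratio $40n$, which is optimal up to the constant. On trees, any algorithm for either problem can be priced at a loss of a factor $3$. This gives polylogarithmic prices for parking on trees and answers a question of Bender, Gilbert, Krishnan and Pruhs.

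## 1 Introduction

We study online problems in which the decisions belong to the arriving agents. The model is due to Cohen, Eden, Fiat and Jeż [14]. Each round has three steps:

- A *dynamic pricing scheme* attaches a price to every available decision.
- An agent arrives and takes a decision that minimizes her cost plus its price. She breaks ties as she likes.
- The scheme observes part of what happened.

The social cost is the sum of the agents' costs, excluding prices. Adding a constant to all prices changes no decision, so we allow negative prices.

A scheme has *price of anarchy* at most $c$ if its social cost is at most $c\cdot\mathrm{OPT}+b$ for every sequence of agents and every way of breaking ties. Here $\mathrm{OPT}$ is the offline optimum, and $b$ depends only on the metric and the initial state. For parking we require $b=0$. For a randomized scheme, the sequence is fixed in advance and the cost is taken in expectation.

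A scheme together with a tie-breaking rule is an online algorithm, so lower bounds on competitive ratios apply to prices. The question is how closely prices can approach those bounds.

### 1.1 Problems and Results

**Strategic metrical task systems.** An agent picks one of $m$ states, and pays for the transition and for processing her task there. The scheme of [14] sees only the chosen states and the work done in them, and has price of anarchy $16(m-1)$. We know of no later improvement.

With the same information we obtain the optimal deterministic value $2m-1$ (Corollary 3.3). Randomized schemes with this information cannot beat $m/2-2$, even on the uniform metric (Theorem 3.4). If past tasks are revealed, the worst-case randomized value drops to $\Theta(\log^2 m)$ (Corollary 3.6).

**The strategic $k$-server problem.** An agent summons a server and pays for the distance it travels. Competitive prices were known for trees [14, 15] and for two servers [14].

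We price any algorithm on any metric at a loss of a factor $2k-1$ (Theorem 4.4). The resulting $O(k^2)$ bound is, to our knowledge, the first finite price of anarchy on general metrics for $k\ge3$. On trees the loss is only $3$ (Theorem 4.7), which gives polylogarithmic randomized bounds in place of $k$. We also show that deterministic prices for two servers cannot beat $11/5$ (Theorem 4.9). Thus the $k$-server conjecture fails for posted prices.

**Strategic metric matching.** Each of $n$ drivers takes one of $m$ parking slots, and pays for the distance to her destination. Polylogarithmic randomized prices were known for lines [14, 2] and spiders [6]. For general metrics we know of nothing better than the exponential bound of free parking [19, 20].

We obtain three bounds (Corollary 5.2 and Theorem 5.4):

- $40n$ deterministically on every metric, against a lower bound of $2n-1$;
- $O(\log^2 m)$ with randomization on trees;
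- $O(\log m)$ deterministically on the line.

As in [5, 2], these schemes learn a driver's destination after she has parked. The line scheme of [14] does not need this information.

## 2 Related Work

Cohen et al. [15] extended their $k$-competitive server prices from the line to trees. Bender, Gilbert, Krishnan and Pruhs [5] asked for polylogarithmic prices for matching on trees, and found them for the special case of metrical search. Bender, Gilbert and Pruhs [6] handled matching on spiders. Arndt, Ascher and Pruhs [2] obtained a randomized logarithmic bound on the line. Prices have also been designed for flow time [18], set cover [4] and makespan [17]. The last paper separates prices from online algorithms on unrelated machines.

Our task system scheme combines the work function algorithm and its standard analysis [8, 7] with the "imaginary tasks" of [14]. The reduction for revealed tasks adapts the Follow-the-Prediction argument of Antoniadis et al. [1].

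For servers and parking, our potential is the matching distance between real and simulated servers, as in [14, 2]. On the line, [2] also lets the direction of this matching guide the cars. Most earlier schemes make the agents imitate a suitably monotone algorithm. Ours let the agents deviate from the algorithm, and bound the resulting change in potential.

The closest precedent for our prices on general metrics is the work of Cohen-Addad, Eden, Feldman and Fiat [16]. They show that dynamic prices can enforce an optimal matching when the set of buyers is known. Lemma 4.3 is a quantitative version for an agent who is only near one of the anticipated buyers. Its prices are averages of marginal-value prices for the assignment problem, which are classical [22].

## 3 Pricing States Optimally

### 3.1 Problem Definition

Let $d$ be a metric on $m$ states, and let $s_0$ be the initial state. Agent $i$ holds a private task $w^i\in\mathbb R_{\ge0}^m$. Facing prices $P_i$, she picks
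$$s_i\in\arg\min_s\{w^i_s+d(s_{i-1},s)+P_i(s)\}.$$
Her cost is $w^i_{s_i}+d(s_{i-1},s_i)$. Except in Section 3.5, the scheme observes only the pair $(s_i,w^i_{s_i})$.

### 3.2 Pricing Scheme

The chosen state was the agent's best option, so her choice certifies a lower bound on her task in every other state. We add these lower bounds to the prices.

> **Pricing Scheme 1.** Let $W_0(s)=d(s_0,s)$. For agent $i$:
>
> 1. Post $P_i=W_{i-1}$.
> 2. After her decision, let $v_i=w^i_{s_i}+d(s_{i-1},s_i)+W_{i-1}(s_i)$.
> 3. Set $W_i(s)=\max\{W_{i-1}(s),\ v_i-d(s_{i-1},s)\}$ for every $s$.

**Lemma 3.1.** *Every $W_i$ is $1$-Lipschitz, and for $i\ge1$:*

*(a) $W_{i-1}(s)\le W_i(s)\le W_{i-1}(s)+w^i_s$ for all $s$, with equality on the right for $s=s_i$;*

*(b) $W_i(s_{i-1})=W_i(s_i)+d(s_{i-1},s_i)$.*

*Proof.* A maximum of $1$-Lipschitz functions is $1$-Lipschitz. The agent's choice gives $v_i-d(s_{i-1},s)\le W_{i-1}(s)+w^i_s$, with equality at $s_i$. This proves (a). The Lipschitz property gives $v_i\ge W_{i-1}(s_{i-1})$, so $W_i(s_{i-1})=v_i$. Now (b) follows from the equality in (a). ∎

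### 3.3 Proof of Approximation

**Theorem 3.2.** *On a metric of diameter $L$, the social cost under Pricing Scheme 1 is at most*
$$(2m-1)\bigl(\mathrm{OPT}+\min\{\mathrm{OPT},L\}\bigr).$$

*Proof.* Let $B_i=2\sum_sW_i(s)-W_i(s_i)$ and $\Delta(s)=W_i(s)-W_{i-1}(s)\ge0$. By Lemma 3.1,
$$B_i-B_{i-1}=2\sum_s\Delta(s)-\Delta(s_{i-1})+d(s_{i-1},s_i)\ \ge\ \Delta(s_i)+d(s_{i-1},s_i).$$
The right side is the cost of agent $i$. Since $W_0(s_0)=0\le W_0(s_n)$, the cost of $n$ agents is at most
$$B_n-B_0\le2\sum_s\bigl(W_n(s)-W_0(s)\bigr)-\bigl(W_n(s_n)-W_0(s_n)\bigr).$$
This is a sum of $2m-1$ terms of the form $W_n(s)-W_0(s)$.

Let $s_0=o_0,o_1,\dots,o_n$ be an optimal schedule. Lemma 3.1 gives $W_i(o_i)\le W_{i-1}(o_{i-1})+d(o_{i-1},o_i)+w^i_{o_i}$, so $W_n(o_n)\le\mathrm{OPT}$. Hence
$$W_n(s)-W_0(s)\le\mathrm{OPT}+d(o_n,s)-d(s_0,s)\le\mathrm{OPT}+d(s_0,o_n).$$
Finally, $d(s_0,o_n)\le\min\{\mathrm{OPT},L\}$. ∎

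Borodin, Linial and Saks [8] proved that on every $m$-point metric, no deterministic online algorithm has competitive ratio below $2m-1$. We conclude:

**Corollary 3.3.** *On every $m$-point metric, the best deterministic price of anarchy is exactly $2m-1$. If no additive term is allowed, Pricing Scheme 1 has ratio at most $4m-2$.*

### 3.4 Randomized Prices

**Theorem 3.4.** *On the uniform metric with $m\ge3$ states, every randomized scheme that observes only the pairs $(s_i,w^i_{s_i})$ has price of anarchy at least $m/2-2$.*

*Proof.* Let all distances be $1$, and let the agents break ties by a fixed order on the states. The input consists of independent phases. A phase draws a uniformly random state $g$ and then $m^3$ independent tasks. Each task costs $1$ in one uniformly random state other than $g$, and $0$ elsewhere.

The optimum pays at most $1$ per phase. We show that the scheme pays at least $m/2-2$ per phase in expectation. Averaging over inputs with arbitrarily many phases then proves the theorem.

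Fix the scheme's random bits and all earlier phases. The *probe* $x_i$ is the state that agent $i$ would pick if her task were zero. Step $i$ is a *hit* if $w^i_{x_i}=1$, and a *miss* otherwise. On a miss the agent picks $x_i$ and does no work. On a hit her whole task is determined by $x_i$. So each probe is determined by the preceding pattern of hits. Given $g$ and the past, a hit has probability $1/(m-1)$ if $x_i\ne g$, and $0$ if $x_i=g$.

Let $q$ be the probability that $g$ is never probed in the phase.

**Case 1:** $q\ge1/(2m)$. If $x_i=s_{i-1}$, a hit costs $1$. If $x_i\neq s_{i-1}$, a miss costs $1$. So each step with $x_i\ne g$ has expected cost at least $1/(m-1)$. The expected cost of the phase is therefore at least $m^3q/(m-1)\ge m/2$.

**Case 2:** $q<1/(2m)$. Generate the hits by coins of bias $1/(m-1)$, independent of $g$: a step is a hit when its coin shows heads and $x_i\ne g$. Consider also an auxiliary run in which every head is treated as a hit. List the states in the order of their first probes in that run, with unprobed states last. The list is independent of $g$, so the position $R$ of $g$ in it is uniform on $\{1,\dots,m\}$.

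The two runs make the same probes up to and including the first probe of $g$. Hence, if the real run probes $g$, it probes at least $R$ distinct states. The expected number of probed states is thus at least $(m+1)/2-mq\ge m/2$.

A probed state is visited unless its first probe is a hit. The expected number of such hits is at most $(m-1)\cdot\frac1{m-1}=1$. Every visited state, except the one where the phase began, requires a transition. So the expected cost is at least $m/2-2$. ∎

### 3.5 Pricing with Revealed Tasks

**Theorem 3.5.** *Suppose that $w^i$ is revealed after agent $i$ decides. Then for every online algorithm there is a scheme whose social cost is at most $3$ times the algorithm's cost.*

*Proof.* Simulate the algorithm, and let $a_i$ be its state after task $i$, with $a_0=s_0$. Post $P_i(s)=2d(a_{i-1},s)-d(s_{i-1},s)$. The agent weakly prefers $s_i$ to $a_i$, so
$$w^i_{s_i}+2d(a_{i-1},s_i)\le w^i_{a_i}+2d(a_{i-1},a_i).$$
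By the triangle inequality,
$$d(s_{i-1},s_i)+d(s_i,a_i)-d(s_{i-1},a_{i-1})\le2d(a_{i-1},s_i)+d(a_{i-1},a_i).$$
Add the two inequalities and sum over $i$. ∎

Here and below, a simulation applies to a randomized algorithm by fixing its random bits. The randomized competitive ratio of task systems is $O(\log^2m)$ on every $m$-point metric [10], and $\Omega(\log^2m)$ on some [9].

**Corollary 3.6.** *In the worst case over $m$-point metrics, the best randomized price of anarchy is $\Theta(m)$ when only the pairs $(s_i,w^i_{s_i})$ are observed. It is $\Theta(\log^2m)$ when past tasks are revealed.*

## 4 Pricing Servers in Any Metric

There are $k$ servers in a metric space. An agent at a point $r$ picks a server $s$ minimizing $d(s,r)+P(s)$, and that server moves to $r$ at cost $d(s,r)$. The scheme sees the servers, so it learns $r$ afterwards and can simulate an online algorithm on the past requests.

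### 4.1 Notation

For multisets $X,Y$ of equal size, $d(X,Y)$ is the minimum cost of a perfect matching between them. Let $S=\{s_1,\dots,s_k\}$ be the real servers and $A=\{a_1,\dots,a_k\}$ the simulated ones. Index them so that matching each $s_j$ to $a_j$ is optimal, and write
$$d_{ij}=d(s_i,a_j),\qquad \Phi=d(S,A)=\sum_jd_{jj},\qquad D_{ij}=d(S-s_i,\,A-a_j).$$
Note that $D_{jj}=\Phi-d_{jj}$. If an agent at $r$ picks $s_i$ while the algorithm uses $a_j$, the *amortized cost* is
$$\alpha(r,i,j)=d(s_i,r)+D_{ij}-\Phi .$$
We need prices, chosen before $r$ and $j$ are known, that bound $\alpha(r,i,j)$ in terms of $d(r,a_j)$.

### 4.2 Matchings

**Lemma 4.1.** *For all $i,j,h$ we have $d_{jj}+D_{jh}\le d_{ij}+D_{ih}$.*

*Proof.* Let $\pi:[k]\setminus\{i\}\to[k]\setminus\{h\}$ be a bijection attaining $D_{ih}$, and extend it by $\pi(i)=j$. The right side of the claim is $\sum_xd_{x,\pi(x)}$. The multiset of values of $\pi$ is $[k]-h+j$.

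The index $j$ lies on a cycle of $\pi$. If $h=j$, this holds because $\pi$ is a permutation. Otherwise $h$ has no preimage. The first repeated element of $h,\pi(h),\pi^2(h),\dots$ then has two preimages, so it is $j$.

Redefine $\pi$ to be the identity on this cycle. The cost does not increase, since otherwise the cycle would improve the optimal matching of $S$ to $A$. The multiset of values is unchanged. Now $\pi(j)=j$, so $\pi$ maps $[k]\setminus\{j\}$ bijectively onto $[k]\setminus\{h\}$. Its cost is therefore at least $d_{jj}+D_{jh}$. ∎

**Lemma 4.2.** *The excess $e_{ij}=d_{ij}+D_{ij}-\Phi$ is at most $2d_{ij}$.*

*Proof.* We have $e_{jj}=0$. For $i\ne j$, match $s_j$ to $a_i$ and keep the pairs with other indices. Since $d_{ji}\le d_{jj}+d_{ij}+d_{ii}$, this gives $D_{ij}\le\Phi+d_{ij}$. ∎

### 4.3 Payment Scheme

> **Pricing Scheme 2.** Given $S$, $A$ and weights $\lambda_1,\dots,\lambda_k\ge0$ with sum at most $1$, post
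> $$P(s_i)=\sum_{h}\lambda_hD_{ih}.$$

Suppose the weights sum to $1$ and an agent appears exactly at $a_j$. By Lemma 4.1, no term of the average makes her prefer another server $s_i$ to $s_j$. The term $h=j$ penalizes $s_i$ by $\lambda_je_{ij}$. So an agent near $a_j$ can only choose a server of small excess. The next lemma makes this precise. It allows a smaller total weight, which we need in Section 5.

**Lemma 4.3.** *Let $\theta=1-\sum_h\lambda_h$, and suppose that an agent at $r$ picks $s_i$ under Pricing Scheme 2. Let $j$ be any index with $\mu:=\lambda_j+\theta/2>0$, and let $\delta=d(r,a_j)$. Then*
$$\alpha(r,i,j)\le\frac{2\delta+\theta d_{jj}}{\mu}-\delta .$$

*Proof.* Lemma 4.1 gives $D_{jh}-D_{ih}\le d_{ij}-d_{jj}$ for every $h$. For $h=j$ the left side equals $d_{ij}-d_{jj}-e_{ij}$. Hence
$$P(s_j)-P(s_i)\le(1-\theta)(d_{ij}-d_{jj})-\lambda_je_{ij}.$$
Let $u=d_{ij}-d(s_i,r)$, so that $u\le\delta$. The agent weakly prefers $s_i$ to $s_j$, so
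$$P(s_j)-P(s_i)\ge d(s_i,r)-d(s_j,r)\ge d_{ij}-u-d_{jj}-\delta .$$
Together these give $\lambda_je_{ij}+\theta d_{ij}\le u+\delta+\theta d_{jj}$. By Lemma 4.2, the left side is at least $\mu e_{ij}$. Therefore
$$\alpha(r,i,j)=e_{ij}-u\le\frac{\delta+\theta d_{jj}}{\mu}+\Bigl(\frac1\mu-1\Bigr)u .$$
The claim follows from $\mu\le1$ and $u\le\delta$. ∎

**Theorem 4.4.** *For every online $k$-server algorithm on any metric space, there is a scheme whose social cost is at most $2k-1$ times the algorithm's cost.*

*Proof.* We may assume that the algorithm is lazy [23]: it serves a request $r$ by moving a single server $a_j$ to $r$, possibly by distance zero. Use Pricing Scheme 2 with $\lambda_h=1/k$ for all $h$, so that $\theta=0$.

If the agent picks $s_i$, the new potential is $\Phi'=d(S-s_i+r,\,A-a_j+r)\le D_{ij}$. By Lemma 4.3,
$$d(s_i,r)+\Phi'-\Phi\le(2k-1)\,d(r,a_j).$$
Sum over the requests. The potential starts at zero and is never negative. ∎

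The work function algorithm is $(2k-1)$-competitive on every metric [21]. Two recent preprints give stronger bounds on every metric. According to [13] the same algorithm is $k$-competitive, and according to [24] there is an $O(\log^2(k+1))$-competitive randomized algorithm.

**Corollary 4.5.** *Every metric space admits deterministic server prices with price of anarchy at most $(2k-1)^2$. Using [13], the bound is $k(2k-1)$. Using [24], randomized prices achieve $O(k\log^2(k+1))$.*

For $k=2$ this is not the best bound available, as the $4$-competitive rule of Chrobak and Larmore [12] can be read as a pricing scheme.

### 4.4 Payment Scheme on a Tree

Subdivide the tree so that all points under discussion are vertices. For an edge directed from $x$ to $y$, let $\varphi(x,y)$ be the number of points of $S$ on the side of $x$, minus the number of points of $A$ on that side. Then $\varphi(y,x)=-\varphi(x,y)$. Call the directed edge *positive*, *neutral* or *negative* according to the sign of $\varphi$.

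Direct the paths of an optimal matching from $S$ to $A$. No two of them cross an edge in opposite directions, since exchanging their endpoints would lower the cost. Consequently,
$$\Phi=\sum_{\text{edges }\{x,y\}}d(x,y)\,|\varphi(x,y)|, \tag{1}$$
and every edge on the path from $s_j$ to $a_j$ is positive.

> **Pricing Scheme 3.** Set $P=0$ at an arbitrary vertex, and extend $P$ to the tree by
> $$P(y)-P(x)=d(x,y)\operatorname{sgn}\varphi(x,y).$$
> The price of a server is the value of $P$ at its location.

Further subdivision does not change these prices, so they do not depend on the next request.

**Lemma 4.6.** *If an agent at $r$ picks $s_i$ under Pricing Scheme 3, then $\alpha(r,i,j)\le3\,d(r,a_j)$ for every $j$.*

*Proof.* The path from $s_j$ to $a_j$ is positive, so $P(a_j)=P(s_j)+d_{jj}$. Thus
$$d(s_i,r)+P(s_i)\le d(s_j,r)+P(s_j)\le d(a_j,r)+P(a_j). \tag{2}$$
Let $c$ be the common point of the three paths between $s_i$, $a_j$ and $r$, and let $z=d(c,r)$. Let $x_+,x_0,x_-$ be the total lengths of the positive, neutral and negative edges on the path from $s_i$ to $c$. Define $y_+,y_0,y_-$ likewise for the path from $c$ to $a_j$. Subtracting $z+P(c)$ from both ends of (2) gives
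$$x_0+2x_-\le2y_++y_0 . \tag{3}$$

Deleting $s_i$ and $a_j$ lowers $\varphi$ by one along the path from $s_i$ to $a_j$, and changes no other edge. By (1),
$$D_{ij}-\Phi=(x_0+x_--x_+)+(y_0+y_--y_+).$$
Add $d(s_i,r)=x_++x_0+x_-+z$ and apply (3):
$$\alpha(r,i,j)=2x_0+2x_-+y_0+y_--y_++z\le3y_++3y_0+y_-+z .$$
This is at most $3\,d(r,a_j)$, since $d(r,a_j)=y_++y_0+y_-+z$. ∎

**Theorem 4.7.** *For every online $k$-server algorithm on a tree, there is a scheme whose social cost is at most $3$ times the algorithm's cost.*

*Proof.* Repeat the proof of Theorem 4.4 with Pricing Scheme 3 and Lemma 4.6. ∎

Every $N$-point metric has an $O(\log^2k\log N)$-competitive randomized algorithm [11].

**Corollary 4.8.** *For $k\geq2$ servers and requests at the vertices of an $N$-vertex tree, randomized prices achieve $O(\log^2k\log N)$. Using [24], they achieve $O(\log^2k)$.*

### 4.5 A Lower Bound

**Theorem 4.9.** *There is a metric space on which every deterministic scheme for two servers has price of anarchy at least $11/5$.*

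*Proof.* We use the integer Urysohn space. This is a countable space with integer distances in which every integer-valued one-point metric extension of a finite subset is realized. It is built by repeatedly adding such points, with shortest-path distances to all other points.

Suppose the offline servers are at $p$ and $q$. We *force* $\{p,q\}$ by requesting these two points alternately until the real servers occupy both. This is free offline. If it never ends, the price of anarchy is unbounded. Otherwise the agents pay at least the matching distance from their configuration to $\{p,q\}$.

A phase starts with both pairs of servers at points $x,y$ with $d(x,y)=6$. Request a point $r$ at distance $8$ from both. By symmetry, assume that the agent moves the server at $x$, so the real servers are at $\{r,y\}$. Offline, move the server at $y$, reaching $\{r,x\}$. Let $P$ be the next prices.

**Case 1:** $P(r)\le P(y)+2$. Request a point $z$ at distances $2,8,6$ from $x,y,r$ respectively. These distances satisfy the triangle inequality. The server at $r$ is a best response, and the agent takes it at cost $6$. Offline, move from $x$ to $z$ at cost $2$. Force $\{r,z\}$, which costs the agents at least $d(y,r)=8$.

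The phase costs the agents at least $8+6+8=22$, and costs $8+2=10$ offline. It ends at two points at distance $6$.

**Case 2:** $P(r)>P(y)+2$. Request a point $z$ at distances $11,5,3$ from $x,y,r$ respectively. These distances also satisfy the triangle inequality. The agent takes the server at $y$ at cost $5$. Offline, move from $r$ to $z$ at cost $3$. Force $\{x,z\}$, which costs the agents at least $d(r,x)=8$.

Now request a point at distance $6$ from both $x$ and $z$. Offline, serve it from the point that the agent did not use, and force the offline configuration. This costs the agents at least $6+11$, and costs $6$ offline.

The phase costs the agents at least $8+5+8+17=38$, and costs $8+3+6=17$ offline. It again ends at two points at distance $6$.

In both cases the ratio is at least $11/5$, and phases can be repeated indefinitely. ∎

Two servers admit a $2$-competitive deterministic algorithm on every metric [23]. So the factor in Theorem 4.4 cannot be replaced by $1$.

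## 5 Pricing Parking Slots All Over Town

### 5.1 Problem Definition

There are $m$ slots in a metric space, and $n\le m$ cars arrive. Car $t$ has a goal $g_t$. It permanently occupies a vacant slot $s$ minimizing $d(g_t,s)+P_t(s)$, at cost $d(g_t,s)$. The scheme then learns $g_t$. It need not know $n$.

We keep the notation of Section 4.1. Before car $t$, let $S$ be the vacant slots and $A$ the slots vacant in a simulation, so that $k=m-t+1$. If the car takes $s_i$ and the simulation removes $a_j$, the new potential is exactly $D_{ij}$. Thus $\alpha(g_t,i,j)$ is the car's cost plus the change in potential. Lemmas 4.3 and 4.6 concern only two multisets and one agent, so they apply unchanged.

### 5.2 Dynamic Pricing for Trees

**Theorem 5.1.** *For every online matching algorithm on a tree, there is a scheme whose social cost is at most $3$ times the algorithm's cost.*

*Proof.* Simulate the algorithm and use Pricing Scheme 3. Apply Lemma 4.6 to each car, with $a_j$ the slot that the algorithm assigns to it, and sum. The potential starts at zero and is never negative. ∎

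For $n=m$, there is an $O(\log^2m)$-competitive randomized algorithm on every metric [3], and an $O(\log m)$-competitive deterministic algorithm on the line [25]. Both bounds extend to $n<m$. Indeed, append cars whose goals are the slots unused by the optimum. This does not raise the optimum or lower the algorithm's cost.

**Corollary 5.2.** *Parking on a tree admits randomized prices with price of anarchy $O(\log^2m)$. Parking on a line admits deterministic prices with price of anarchy $O(\log m)$.*

### 5.3 Dynamic Pricing for Arbitrary Metrics

Let $O_t$ be the offline optimum for the first $t$ cars, and let $\Delta_t=O_t-O_{t-1}\ge0$. We simulate the Permutation algorithm of [19, 20], whose vacant slots are always those of an optimal assignment. It is $(2n-1)$-competitive, so uniform weights in Pricing Scheme 2 would give $O(mn)$. To do better, we predict which slots the algorithm may assign to a distant car, and give those slots more weight.

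**Lemma 5.3.** *Let $M$ be an optimal assignment of the first $t-1$ cars, with vacant set $A\neq\emptyset$. From $M$ one can compute numbers $\rho_a\ge0$ for $a\in A$, with sum $O_{t-1}$, that have the following property. For every goal $g_t$ there is a slot $a\in A$ such that $A-a$ is the vacant set of an optimal assignment of the first $t$ cars, and*
$$d(g_t,a)\le\Delta_t+2\rho_a .$$

*Proof.* For a slot $u$ used by $M$, let $g(u)$ be the goal of its car. Draw an arc from $u$ to every other slot $v$, of length $d(g(u),v)-d(g(u),u)$. There is no negative cycle, because $M$ is optimal. Let $H(u)$ be the length of a shortest path from $u$ to $A$, with $H=0$ on $A$.

For each used slot, select the first arc of a shortest path to $A$ with the fewest arcs. The selected arcs form a forest rooted at $A$. Let $\rho_a$ be the sum of $d(g(u),u)$ over the used slots $u$ in the tree of $a$. Then $\sum_a\rho_a=O_{t-1}$.

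We claim that
$$\Delta_t=\min_u\{d(g_t,u)+H(u)\}. \tag{4}$$
Placing car $t$ at $u$ and shifting cars along the forest path from $u$ proves "$\le$".

Conversely, let $M'$ be optimal for $t$ cars. The symmetric difference of $M$ and $M'$ contains an alternating path $Q$ from car $t$ to a slot of $A$. The costs of $M\triangle Q$ and $M'\triangle Q$ sum to $O_{t-1}+O_t$. The latter assigns the first $t-1$ cars, so it costs at least $O_{t-1}$. Hence $M\triangle Q$ costs at most $O_t$. It also costs at least $O_{t-1}+d(g_t,u)+H(u)$, where $u$ is the first slot of $Q$. This proves (4).

Let $u_0$ attain the minimum in (4), and let $u_0,\dots,u_q=a$ be its forest path. Shifting along this path gives an optimal assignment with vacant set $A-a$. Moreover,
$$
\begin{aligned}
d(g_t,a)&\le d(g_t,u_0)+\sum_{l<q}\bigl(d(g(u_l),u_l)+d(g(u_l),u_{l+1})\bigr)\\
&=d(g_t,u_0)+H(u_0)+2\sum_{l<q}d(g(u_l),u_l)\ \le\ \Delta_t+2\rho_a .\qquad\blacksquare
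\end{aligned}
$$

> **Pricing Scheme 4.** Maintain an optimal assignment $M$ of the cars seen so far, with vacant set $A$. For car $t$:
>
> 1. Compute the numbers $\rho_a$ of Lemma 5.3, and let $\theta=1/(4t+1)$.
> 2. Post the prices of Pricing Scheme 2 with
> $$\lambda_h=\frac{1-\theta}{2}\Bigl(\frac{\rho_{a_h}}{O_{t-1}}+\frac{d_{hh}}{\Phi}\Bigr),$$
> where a fraction with denominator zero is read as $1/k$.
> 3. After learning $g_t$, update $M$ and $A$ as in Lemma 5.3.

The weights sum to $1-\theta$, as in Lemma 4.3. All steps take polynomial time.

**Theorem 5.4.** *On every metric space, Pricing Scheme 4 parks $n$ cars at social cost at most $40n\cdot\mathrm{OPT}$.*

*Proof.* Suppose that car $t$ takes $s_i$ and step 3 removes $a_j$. Let $\mu=\lambda_j+\theta/2$. Lemmas 4.3 and 5.3 give
$$\alpha(g_t,i,j)\le\frac{2\Delta_t+4\rho_{a_j}+\theta d_{jj}}{\mu}.$$
We bound each of the three terms using a different summand of $\mu$. A term with numerator zero satisfies its bound trivially.
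$$\frac{2\Delta_t}{\mu}\le\frac{4\Delta_t}{\theta}\le20t\Delta_t,\qquad
\frac{4\rho_{a_j}}{\mu}\le\frac{8\,O_{t-1}}{1-\theta}\le10\,\mathrm{OPT},\qquad
\frac{\theta d_{jj}}{\mu}\le\frac{2\theta\,\Phi}{1-\theta}=\frac{\Phi}{2t}.$$

Let $X_t$ be the cost of the first $t$ cars plus the potential after car $t$. Then $X_0=0$ and $\Phi\le X_{t-1}$, so
$$X_t\le\Bigl(1+\frac1{2t}\Bigr)X_{t-1}+20t\Delta_t+10\,\mathrm{OPT}.$$
We have $\prod_{l=t+1}^n\bigl(1+\frac1{2l}\bigr)\le\exp\bigl(\frac12\ln\frac nt\bigr)=\sqrt{n/t}$. Unrolling the recurrence gives
$$X_n\le\sum_{t=1}^n\sqrt{n/t}\,\bigl(20t\Delta_t+10\,\mathrm{OPT}\bigr)\le20n\sum_{t=1}^n\Delta_t+20n\cdot\mathrm{OPT}=40n\cdot\mathrm{OPT}.$$
The social cost is at most $X_n$. ∎

No deterministic online algorithm has ratio below $2n-1$ on general metrics [19, 20].

**Corollary 5.5.** *When past goals are observable, the best deterministic price of anarchy for parking $n$ cars in general metrics is $\Theta(n)$.*

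## 6 Discussion

**What must be observed.** Cohen et al. [14] asked how the price of anarchy depends on the observable history. Corollary 3.6 shows that the dependence can be exponential for randomized schemes. By Corollary 3.3, revealing the same tasks gains nothing for deterministic schemes. We do not know whether our parking bounds can be achieved by observing only the occupied slots.

**Prices versus algorithms.** On general metrics, the deterministic price of anarchy for $k$ servers lies between $k$ and $O(k^2)$, and it exceeds $k$ when $k=2$. Whether it is $O(k)$ remains open. One route is to find a server algorithm whose moves can be predicted in the sense of Lemma 5.3.

**Randomization beyond trees.** We have not obtained polylogarithmic prices for servers or parking on general metrics. A simulation that loses only a polylogarithmic factor would give both.
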